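# Decidability and Incompleteness in the Jungle of Intuitionistic Temporal Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intuitionistic temporal logics describe the action of a continuous map on a topological space. Boudou, Diéguez, Fernández-Duque and Kremer paired seven calculi with seven classes of such systems, and proved that the calculi are ordered in the same way as the logics of the classes. We show that all seven calculi are incomplete, so that there are fourteen distinct logics. For the three classes with open maps, no effective calculus closes the gap: their logics are $\Pi^1_1$-complete, even with only one of 'eventually' and 'henceforth'. In contrast, the logic of all dynamical systems is decidable in the full language, with both readings of 'henceforth'. We also prove that the basic calculus is complete once 'eventually' is omitted, and that the logic of open maps on $\mathbb R^d$ does not depend on $d$.

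## 1 Introduction

Classical dynamic topological logic is undecidable for continuous maps, and not computably enumerable for homeomorphisms (Konev et al. 2006a, 2006b). Intuitionistic temporal logic has been studied as a more tractable alternative, mainly in three settings.

**Expanding posets.** For monotone maps on posets, the logic with 'next' ($\bigcirc$), 'eventually' ($\Diamond$) and 'henceforth' ($\Box$) is decidable (Boudou et al. 2017). Its extension by co-implication has a complete calculus (Fernández-Duque et al. 2024).

**Topological systems.** Kremer (2004) proposed a topological reading $\circledast$ of 'henceforth'. Without 'henceforth', the topological logic is decidable (Fernández-Duque 2018) and has been axiomatized (Boudou et al. 2022). The latter paper points out that a suitable notion of quasimodel is missing for 'henceforth'.

**Open maps.** For open maps on posets there is a complete system of infinite proofs (Afshari et al. 2023), and the Gödel–Dummett variant is decidable (Aguilera et al. 2025). Decidability in general was left open by Boudou et al. (2017). Zenger (2026) gives a recent account of the area.

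Our starting point is the paper of Boudou, Diéguez, Fernández-Duque and Kremer (2019), cited as BDFK. Its main theorem determines the inclusions among seven calculi, and among seven semantically defined logics. It does not say whether the two families coincide, or whether the semantic logics are effective. The paper closes with five questions, which we answer as follows.

1. All seven calculi are incomplete, under either reading of 'henceforth'. Of the five $\Diamond$-free calculi that BDFK classify, exactly one is complete (Theorems 6.1, 8.7 and 8.8).
2. The logics of open systems, of open maps on $\mathbb R$, and of persistent posets are $\Pi^1_1$-complete, already with $\Diamond$ alone or $\Box$ alone (Theorem 7.6).
3. Homeomorphisms of $\mathbb R^d$ have the same logic for all $d\geq1$ (Theorem 7.3).
4. The strongest calculus becomes strictly weaker when its fixed-point axiom is weakened (Proposition 8.6).
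5. The logic of all dynamical systems is decidable with $\Diamond$, $\Box$ and $\circledast$ together (Theorem 5.7). In particular, Kremer's logic is decidable.

To our knowledge these questions had remained open. The fifth also asks for a natural axiomatization, which we do not provide.

Several tools are borrowed. Our spaces of words adapt the limit models of Fernández-Duque (2009, 2018). The finiteness of simulation types for monotone labels underlies Boudou et al. (2017) and Fernández-Duque (2018). Kruskal's theorem is used for related logics by Gabelaia et al. (2006) and Konev et al. (2006a). Representing counters on ladder-shaped frames is familiar from undecidability proofs for superintuitionistic calculi (see Chagrov and Zakharyaschev 1997).

**Layout.** Sections 2 and 3 fix the calculi and their semantics. Section 4 introduces words and simulations, which give decidability in Section 5 and completeness in Section 6. Section 7 treats open maps. Section 8 separates the calculi from the semantic logics, and Section 9 records what remains open.

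## 2 Syntax and axiomatics

For $\Theta\subseteq\{\Diamond,\Box,\circledast\}$, the language $\mathcal L_\Theta$ is built from variables using $\bot,\wedge,\vee,\to,\bigcirc$ and the operators in $\Theta$.

The calculus $\mathsf{ITL}_{\Diamond\Box}$ has modus ponens and necessitation for $\bigcirc$ and $\Box$. Its axioms are the intuitionistic tautologies, $\neg{\bigcirc}\bot$, the equivalences distributing $\bigcirc$ over $\wedge$ and $\vee$, and:

- ${\bigcirc}(\varphi\to\psi)\to({\bigcirc}\varphi\to{\bigcirc}\psi)$;
- $\Box\varphi\to\varphi$ and $\varphi\vee{\bigcirc}\Diamond\varphi\to\Diamond\varphi$;
- (K) $\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi)$ and $\Box(\varphi\to\psi)\to(\Diamond\varphi\to\Diamond\psi)$;
- (Fix) $\Box\varphi\to{\bigcirc}\Box\varphi$;
- (Ind) $\Box(\varphi\to{\bigcirc}\varphi)\to(\varphi\to\Box\varphi)$ and $\Box({\bigcirc}\varphi\to\varphi)\to(\Diamond\varphi\to\varphi)$.

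The other calculi add all instances of some of the following formulas, as listed in Table 1.

$$
\begin{aligned}
\mathrm{CD}&=\Box(p\vee q)\to\Box p\vee\Diamond q,\\
\mathrm{CD}^-&=\Box(\neg q\vee q)\to\Box\neg q\vee\Diamond q,\\
\mathrm{CEM}&=\neg{\bigcirc}p\wedge{\bigcirc}\neg\neg p\to{\bigcirc}q\vee\neg{\bigcirc}q,\\
\mathrm{FS}&=({\bigcirc}p\to{\bigcirc}q)\to{\bigcirc}(p\to q).
\end{aligned}
$$

| Calculus | Schemes | Class of systems |
|---|---|---|
| $\mathsf{ITL}_{\Diamond\Box}$ | none | $\mathsf c$: all systems |
| $\mathsf{ETL}_{\Diamond\Box}$ | CD⁻ | $\mathbb R^2$: systems on the plane |
| $\mathsf{RTL}_{\Diamond\Box}$ | CD⁻, CEM | $\mathbb R$: systems on the line |
| $\mathsf{CDTL}_{\Diamond\Box}$ | CD⁻, CD | $\mathsf e$: expanding posets |
| $\mathsf{ITL}^+_{\Diamond\Box}$ | CEM, FS | $\mathsf o$: open systems |
| $\mathsf{ETL}^+_{\Diamond\Box}$ | CD⁻, CEM, FS | $\mathsf o\cap\mathbb R$ |
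| $\mathsf{CDTL}^+_{\Diamond\Box}$ | all four | $\mathsf p=\mathsf e\cap\mathsf o$: persistent posets |

*Table 1. The calculi of BDFK and their classes. Redundant schemes are included.*

The *weak companion* of a calculus is obtained by writing $\circledast$ for $\Box$. In the first three rows, one first replaces (Fix) by $\Box\varphi\to\Box{\bigcirc}\varphi$, called (WH). Since (WH) is derivable in $\mathsf{ITL}_{\Diamond\Box}$ (BDFK, §2), each companion is contained in its calculus up to renaming.

The calculus $\mathsf{ITL}_\Box$ consists of the basic axioms and rules restricted to $\mathcal L_\Box$. Let

$$\mathrm{BI}=\Box(p\vee q)\wedge\Box({\bigcirc}q\to q)\to\Box p\vee q,$$

which is derivable from CD. The calculi $\mathsf{RTL}_\Box$, $\mathsf{CDTL}_\Box$, $\mathsf{ITL}^+_\Box$ and $\mathsf{CDTL}^+_\Box$ extend $\mathsf{ITL}_\Box$ by CEM, by BI, by FS, and by both BI and FS, respectively.

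## 3 Semantics

A *dynamical system* is a topological space $X$ with a continuous map $S\colon X\to X$. It is *open* if $S$ is an open map. Preorders carry the topology of up-sets, and a system on a poset is an *expanding poset*. A set $U$ is *invariant* if $S[U]\subseteq U$.

A *model* assigns an open set $[\![p]\!]$ to each variable. The propositional connectives are evaluated in the Heyting algebra of open sets, and

$$[\![{\bigcirc}\varphi]\!]=S^{-1}[\![\varphi]\!],\qquad [\![\Diamond\varphi]\!]=\bigcup_{n\ge0}S^{-n}[\![\varphi]\!],\qquad [\![{\circledast}\varphi]\!]=\Big(\bigcap_{n\ge0}S^{-n}[\![\varphi]\!]\Big)^\circ.$$

The set $[\![\Box\varphi]\!]$ is the largest invariant open subset of $[\![\varphi]\!]$. We write $\mathsf{ITL}^\Omega_\Theta$ for the set of $\mathcal L_\Theta$-formulas true at every point of every model based on a system in $\Omega$.

We use the following results of BDFK (§§4–8).

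**Theorem 3.1 (BDFK).**

1. *On open systems and on expanding posets, $\Box$ and $\circledast$ agree. On an expanding poset, $\Box\varphi$ holds at $x$ iff $\varphi$ holds along the orbit of $x$.*
2. *Each calculus in Table 1, and its weak companion, is sound for its class.*
3. *Of the four schemes, those derivable in a calculus and those valid on its class are exactly the ones in its row. This holds for either reading of 'henceforth'.*
4. *The inclusions among the seven calculi, and among the seven logics $\mathsf{ITL}^\Omega_{\Diamond\Box\circledast}$, are the inclusions among their sets of schemes.*

We will also need a criterion for $\Box$ that applies to sets which are not open.

**Lemma 3.2.** *Let $G\subseteq[\![\varphi]\!]$ be invariant. Suppose that for each $x\in G$ there are a neighbourhood $V$ of $x$ and a number $N$ such that $S^N[V]\subseteq G$ and $S^i[V]\subseteq[\![\varphi]\!]$ for $i<N$. Then $G\subseteq[\![\Box\varphi]\!]$.*

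*Proof.* Let $U$ be the set of $y$ such that, for some $k$, we have $S^ky\in G$ and $S^iy\in[\![\varphi]\!]$ for $i<k$. Then $U$ is invariant and $G\subseteq U\subseteq[\![\varphi]\!]$. Given such $y$ and $k$, choose $V$ for the point $S^ky$. The neighbourhood $S^{-k}[V]\cap\bigcap_{i<k}S^{-i}[\![\varphi]\!]$ of $y$ lies in $U$, so $U$ is open. ∎

## 4 Words and simulations

Fix a finite set $\Sigma$ of formulas closed under subformulas. The conditions below refer only to formulas in $\Sigma$.

A *type* is a set $t\subseteq\Sigma$ that omits $\bot$, obeys the classical truth tables for $\wedge$ and $\vee$, and is closed under modus ponens. A *letter* is a pair $c=(t_c,g_c)$, where $t_c$ is a type, $g_c\subseteq t_c$, and ${\circledast}\varphi\in t_c$ implies $\varphi\in g_c$. We write $\varphi\in c$ for $\varphi\in t_c$, and $c\le d$ for $t_c\subseteq t_d$. Thus $\le$ is a preorder that ignores $g$. Words of equal length are compared letterwise.

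**Definition 4.1.** A pair of letters $(c,d)$ is *coherent* if $g_c=t_c\cap g_d$ and:

- ${\bigcirc}\varphi\in c$ iff $\varphi\in d$;
- $\Diamond\varphi\in c$ iff $\varphi\in c$ or $\Diamond\varphi\in d$;
- $\Box\varphi\in c$ iff $\varphi\in c$ and $\Box\varphi\in d$.

An infinite word $\sigma$ is *fair* if consecutive letters are coherent, $g_{\sigma_n}=\bigcap_{m\ge n}t_{\sigma_m}$ for all $n$, and $\Diamond\varphi\in\sigma_n$ implies $\varphi\in\sigma_m$ for some $m\ge n$.

The *defects* of $c$ are the formulas of the form $\varphi\to\psi$ or ${\circledast}\varphi$ in $\Sigma\setminus t_c$. A letter $d$ *witnesses* the first if $\varphi\in d$ and $\psi\notin d$. It witnesses the second if $\varphi\notin g_d$.

A point $x$ of a model has a letter $\lambda(x)$, whose components list the formulas true at $x$ and the formulas true along its whole orbit. The *itinerary* $\lambda(x)\lambda(Sx)\cdots$ is fair. Every neighbourhood of $x$ contains a witness for each defect of $\lambda(x)$.

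Topologize infinite words by the basic neighbourhoods

$${\uparrow_n}\sigma=\{\tau:\sigma_i\le\tau_i\text{ for all }i\le n\}.$$

The shift, which deletes the first letter, is continuous.

**Lemma 4.2.** *Let $Y$ be a shift-invariant set of fair words with the following properties.*

- *(W1) For all $\sigma\in Y$ and $n$, each defect of $\sigma_0$ is witnessed by $\tau_0$ for some $\tau\in Y\cap{\uparrow_n}\sigma$.*
- *(W2) If $\Box\varphi\in\Sigma$, $U$ is an invariant open subset of $Y$, and $\varphi\in\sigma_0$ for all $\sigma\in U$, then $\Box\varphi\in\sigma_0$ for all $\sigma\in U$.*

*Then $Y$ with the shift carries a model in which $[\![\psi]\!]=\{\sigma:\psi\in\sigma_0\}$ for all $\psi\in\Sigma$.*

*Proof.* The sets $\{\sigma:\psi\in\sigma_0\}$ are open. Use them to interpret the variables, and argue by induction on $\psi$. The cases $\bot,\wedge,\vee,\bigcirc,\Diamond$ follow from the definitions of type and fair word.

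If an implication or a formula ${\circledast}\varphi$ belongs to $\sigma_0$, then the neighbourhood ${\uparrow_0}\sigma$ verifies it. If it does not belong to $\sigma_0$, then (W1) refutes it.

Finally, $\{\sigma:\Box\varphi\in\sigma_0\}$ is an invariant open subset of $[\![\varphi]\!]$ by coherence, and it is the largest one by (W2). ∎

A *frame* is a preorder $(F,\preccurlyeq)$ with a monotone map $\lambda$ into the letters. A *cluster* is a class of mutually $\preccurlyeq$-related points.

For preorders with an arbitrary labelling $\mu$, a *simulation* is a label-preserving relation $Z$ such that, whenever $wZw'$ and $w\preccurlyeq v$, there is $v'\succcurlyeq w'$ with $vZv'$. If some simulation relates $w$ to $w'$, we write $w\trianglelefteq_\mu w'$ and say that $w'$ *simulates* $w$. Two points are *equivalent* if each simulates the other. We omit the subscript when $\mu=\lambda$. The relation $\trianglelefteq_\mu$ is transitive, is itself a simulation, and is computable on finite structures.

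**Lemma 4.3.**

1. *For monotone labellings into a fixed finite poset, there are finitely many equivalence classes of points.*
2. *If $w_0,w_1,\dots$ are points of finite frames, then $w_i\trianglelefteq w_j$ for some $i<j$.*

*Proof.* (1) Use downward induction on the label $a$. Suppose that $w$ and $w'$ have label $a$, and that the same classes with labels strictly greater than $a$ occur above both. Then

$${\trianglelefteq_\mu}\cup\{(v,w'):v\succcurlyeq w,\ \mu(v)=a\}$$

is a simulation. By symmetry, $w$ and $w'$ are equivalent. Hence only finitely many classes have label $a$.

(2) Passing to a subsequence, assume that all $w_i$ have the same letter. Let $T_i$ be the finite tree of strictly increasing chains of clusters that start at the cluster of $w_i$. Label a chain by the set of letters in its last cluster. By Kruskal's theorem (1960), there are $i<j$ and a map $f\colon T_i\to T_j$ preserving order and labels.

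Put $vZv'$ if $\lambda(v)=\lambda(v')$ and, for some $s\in T_i$, the point $v$ lies in the last cluster of $s$ and $v'$ lies in or below the last cluster of $f(s)$. Then $w_iZw_j$. If $u\succcurlyeq v$, then $u$ lies in the last cluster of some $s'$ equal to or extending $s$. Any $u'$ with the same letter in the last cluster of $f(s')$ satisfies $u'\succcurlyeq v'$ and $uZu'$. So $Z$ is a simulation. ∎

Part (1) does not apply to frames, because $g$ need not be monotone. This is the difficulty caused by $\circledast$.

## 5 Decidability

We compute a decreasing sequence of finite frames, each of which receives a continuous map from every model. When the sequence stabilizes, every remaining type will be realizable.

We begin with an operation that extends a frame one step into the past. Given a frame $F$, consider the pairs $(c,w)$ with $w\in F$ and $(c,\lambda(w))$ coherent. Order them componentwise and label $(c,w)$ by $c$. Call a set of such pairs *witnessed* if every defect of every member is witnessed by a member above it. Unions of witnessed sets are witnessed. Let $P(F)$ be the largest witnessed set.

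A point of $P^N(F)$ has the form $(c_0,\dots,c_{N-1},w)$. Its *endpoint* is $w$, and its *word* is $c_0\cdots c_{N-1}\lambda(w)$.

**Lemma 5.1.** *If $(c,w)\in P(F)$ and $w\trianglelefteq w'\in F'$, then $(c,w')\in P(F')$ and $(c,w)\trianglelefteq(c,w')$. Consequently, replacing the endpoint of a point of $P^N(F)$ by a point of $F'$ that simulates it gives a point of $P^N(F')$.*

*Proof.* Relate $(d,v)\in P(F)$ to $(d,v')$ whenever $v\trianglelefteq v'\in F'$. This is a simulation into the coherent pairs over $F'$. It transfers witnesses, so its range is witnessed and lies in $P(F')$. The last assertion follows by induction on $N$. ∎

The next lemma is the key step. The component $g$ is not monotone, but in $P^N(Q)$ it is determined by monotone data together with the endpoint.

**Lemma 5.2.** *Let $Q$ be a finite frame.*

1. *The points of all the frames $P^N(Q)$ fall into finitely many equivalence classes.*
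2. *One can compute $m$ such that every class is represented in $K=P^0(Q)\sqcup\dots\sqcup P^m(Q)$.*
3. *Among these points, the words of those with endpoint in a given subset of $Q$ form an effectively regular language. So do the words of those that simulate a given point of a finite frame.*

*Proof.* For $w=(c_0,\dots,c_{N-1},q)$, let $t(w)$ be the type of $\lambda(w)$, and put

$$a(w)=\bigcap_{i<N}t_{c_i},\qquad o(w)=\{\varphi:{\circledast}\varphi\in c_i\text{ for some }i<N\},$$

with $a(w)=\Sigma$ if $N=0$. Let $\mu(w)$ consist of $t(w)$, $a(w)$, $o(w)$ and the cluster of $q$. This is a monotone labelling into a finite poset that does not depend on $N$. By coherence,

$$\lambda(w)=\big(t(w),\,a(w)\cap g_{\lambda(q)}\big),\qquad o(w)\subseteq g_{\lambda(q)}.\tag{1}$$

*Claim.* Let $v\in P^N(Q)$. If $q$ lies in the cluster of the endpoint of $v$ and $o(v)\subseteq g_{\lambda(q)}$, then the cluster of $v$ contains a point with endpoint $q$.

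To prove this, let $t_0,\dots,t_{N-1}$ be the types of the first $N$ letters of $v$. Replace the endpoint by $q$, and the $i$-th letter by

$$(t_i,\ t_i\cap\dots\cap t_{N-1}\cap g_{\lambda(q)}).$$

These pairs are letters. Indeed, if ${\circledast}\varphi\in t_i$, then $\varphi\in t_i\cap\dots\cap t_{N-1}$ by the coherence of $v$, and $\varphi\in o(v)$. The new word is coherent, because the two endpoints have the same type.

By downward induction on $i$, the new suffix from position $i$ belongs to $P^{N-i}(Q)$. For it lies both above and below the corresponding suffix of $v$ and has the same defects, so the same witnesses serve. This proves the claim.

Now put $wZw'$ if $w\trianglelefteq_\mu w'$ and the two points have the same endpoint. By (1), $Z$ preserves $\lambda$. Suppose that $wZw'$ and that $v\succcurlyeq w$ has endpoint $q$. Choose $v'\succcurlyeq w'$ with $v\trianglelefteq_\mu v'$. Then $q$ lies in the cluster of the endpoint of $v'$, and $o(v')=o(v)\subseteq g_{\lambda(q)}$. The claim gives $v''$ with endpoint $q$ in the cluster of $v'$. Points of one cluster are $\mu$-equivalent, so $vZv''$.

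Thus $Z$ is a simulation for $\lambda$. The class of a point is therefore determined by its $\mu$-class and its endpoint, and part 1 follows from Lemma 4.3(1).

By Lemma 5.1, whether $(c,w)$ belongs to the next level, and its class if it does, depend only on $c$ and the class of $w$. For part 2, take the first $m$ such that $P^{m+1}(Q)$ contributes no new class. For part 3, use the classes as the states of an automaton that reads from right to left, starting from the classes of the permitted endpoints. ∎

A *chart* of a model in a frame $Q$ is a continuous map $h\colon X\to Q$ with $\lambda(h(x))=\lambda(x)$.

**Lemma 5.3.** *If $h$ is a chart in $Q$, then $h_N(x)=(\lambda(x),\dots,\lambda(S^{N-1}x),h(S^Nx))$ is a chart in $P^N(Q)$.*

*Proof.* It suffices to treat $N=1$. The map $h_1$ is continuous into the coherent pairs. Every defect of $\lambda(x)$ has a witness $z$ so close to $x$ that $h_1(z)\succcurlyeq h_1(x)$. Hence the range of $h_1$ is witnessed. ∎

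**Definition 5.4.** Let $Q$ be a finite frame, with $K$ as in Lemma 5.2. The frame $Q^+$ consists of the nonempty subsets of $K$ on which $\lambda$ is constant, labelled by that constant. Put $e\preccurlyeq e'$ if every element of $e$ lies below an element of $e'$. Then $e\trianglelefteq b$ whenever $b\in e$.

- A point $e\in Q^+$ *carries* an infinite word $\sigma$ if, for every $N$, some point of $P^N(Q)$ with word $\sigma_0\cdots\sigma_N$ simulates $e$.
- For $E\subseteq Q^+$, the word $\sigma$ *escapes $\varphi$ via $E$* if there is $n$ such that one of the following holds:
  - (a) $\varphi\notin\sigma_n$;
  - (b) for every $N$, the word $\sigma_n\cdots\sigma_{n+N}$ is below the word of some point of $P^N(Q^+)$ with endpoint in $E$.

For $\Box\varphi\in\Sigma$, let $E^0_\varphi=\varnothing$. Let $E^{k+1}_\varphi$ consist of the points that carry a fair word escaping $\varphi$ via $E^k_\varphi$. These sets increase and stabilize at a set $E_\varphi$.

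Finally, $Q^*$ is the subframe of those $e\in Q^+$ that carry a fair word and belong to $E_\varphi$ for every $\Box\varphi\in\Sigma\setminus t_{\lambda(e)}$.

**Lemma 5.5.** *The frame $Q^*$ is computable from $Q$, and each of its points is simulated by a point of $Q$. Every model with a chart in $Q$ has a chart in $Q^*$.*

*Proof.* Fairness is an $\omega$-regular condition. By Lemma 5.2(3), applied to $Q$ and to $Q^+$, being carried by $e$ and escaping via $E$ are effectively $\omega$-regular too. Emptiness of intersections of such languages is decidable (Büchi 1962), so $Q^*$ is computable. The second assertion follows from the case $N=0$ of carrying.

Given a chart $h$ in $Q$, define

$$h^+(x)=\{b\in K:h_N(x)\trianglelefteq b\text{ for some }N\}.$$

This is a point of $Q^+$ with letter $\lambda(x)$. To see that $h^+$ is continuous, fix a suitable $N_b$ for each $b\in h^+(x)$. For $z$ near $x$ we have $h_{N_b}(z)\succcurlyeq h_{N_b}(x)$ for all these finitely many $b$. Then $h_{N_b}(z)$ is simulated by some $b'\succcurlyeq b$, so $h^+(z)\succcurlyeq h^+(x)$.

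Moreover, $h^+(x)$ contains a point equivalent to $h_N(x)$, for every $N$. Hence $h^+(x)\trianglelefteq h_N(x)$, and $h^+(x)$ carries the itinerary of $x$.

Fix $\Box\varphi\in\Sigma$. Let $G$ be the set of points whose itinerary does not escape $\varphi$ via $E_\varphi$. It is invariant and contained in $[\![\varphi]\!]$. By the preceding paragraph,

$$h^+(x)\notin E_\varphi\quad\text{implies}\quad x\in G.\tag{2}$$

Let $x\in G$, and choose $N$ for which (b) fails with $n=0$. Let $V$ be a neighbourhood of $x$ such that $\lambda(S^iz)\ge\lambda(S^ix)$ for all $z\in V$ and $i\le N$. Then $S^i[V]\subseteq[\![\varphi]\!]$ for $i\le N$. For $z\in V$, Lemma 5.3 applied to $h^+$ and the choice of $N$ give $h^+(S^Nz)\notin E_\varphi$. Thus $S^N[V]\subseteq G$.

By Lemma 3.2, $G\subseteq[\![\Box\varphi]\!]$. Together with (2), this shows that $h^+$ maps into $Q^*$. ∎

**Lemma 5.6.** *Suppose that every point of $Q$ is simulated by a point of $Q^*$. Then there is a model in which the type of each point of $Q$ is realized.*

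*Proof.* Let $Y$ be the set of fair words $\sigma$ such that, for all large $N$, the prefix $\sigma_0\cdots\sigma_N$ is the word of a point of $P^N(Q)$. This set is shift-invariant. A coherent word with a fair suffix is fair, so Lemma 5.1 gives the following.

(∗) If $(c_0,\dots,c_{N-1},e)\in P^N(Q^+)$ and $e$ carries a fair word $\sigma$, then $c_0\cdots c_{N-1}\sigma\in Y$.

By the hypothesis and Lemma 5.1, the word of any point of $P^N(Q)$ is also the word of a point of $P^N(Q^+)$ with endpoint in $Q^*$. By (∗), it is a prefix of a member of $Y$. In particular, each $\lambda(q)$ begins a member of $Y$. It remains to check the hypotheses of Lemma 4.2.

For (W1), take $\sigma\in Y$ and $n$. Choose $N>n$ and $w\in P^N(Q)$ with word $\sigma_0\cdots\sigma_N$. A defect of $\sigma_0$ has a witness $v\succcurlyeq w$. The word of $v$ extends to the required $\tau$.

For (W2), let $U$ and $\varphi$ be as in that condition. For $w\in P^N(Q^+)$, let $[w]$ be the set of members of $Y$ that begin with the word of $w$. We show by induction on $k$ that

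$$[w]\not\subseteq U\quad\text{whenever the endpoint of }w\text{ is in }E^k_\varphi.\tag{3}$$

The case $k=0$ is vacuous. Suppose that the endpoint of $w$ carries a fair word $\sigma$ escaping $\varphi$ via $E^k_\varphi$, and that $[w]\subseteq U$. By (∗) and invariance, all suffixes of $\sigma$ lie in $U$. So (a) is impossible, and (b) holds at some suffix $\tau$.

Choose $M$ with $Y\cap{\uparrow_M}\tau\subseteq U$. Then (b) gives $w'\in P^M(Q^+)$ with endpoint in $E^k_\varphi$ and $[w']\subseteq Y\cap{\uparrow_M}\tau$. This contradicts the induction hypothesis, and (3) follows.

Now suppose that $\sigma\in U$ and $\Box\varphi\notin\sigma_0$. Every letter of $\sigma$ contains $\varphi$, so by coherence none contains $\Box\varphi$. For large $N$ we have $Y\cap{\uparrow_N}\sigma\subseteq U$, and $\sigma_0\cdots\sigma_N$ is the word of some $w\in P^N(Q^+)$ with endpoint in $Q^*$. That endpoint omits $\Box\varphi$, so it lies in $E_\varphi$. But $[w]\subseteq U$, contradicting (3). ∎

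**Theorem 5.7.** *The logic $\mathsf{ITL}^{\mathsf c}_{\Diamond\Box\circledast}$ is decidable.*

*Proof.* Given $\varphi$, let $\Sigma$ be its set of subformulas. Let $Q_0$ be the frame of all letters, and put $Q_{i+1}=Q_i^*$. The map $\lambda$ is a chart in $Q_0$, so by Lemma 5.5 every model has a chart in each $Q_i$. Stop at the first $i$ such that every point of $Q_i$ is simulated by a point of $Q_{i+1}$.

Suppose that this never happens. For each $i$, choose $q_i\in Q_i$ that is not simulated in $Q_{i+1}$. Lemma 4.3(2) gives $i<j$ with $q_i\trianglelefteq q_j$. By Lemma 5.5, $q_j$ is simulated in $Q_{i+1}$, and hence so is $q_i$. This is a contradiction.

At the stopping stage, the charts and Lemma 5.6 show that the types in $Q_i$ are exactly the realizable types. Thus $\varphi$ is valid iff it belongs to all of them. ∎

## 6 Completeness

Without $\Diamond$ and $\circledast$ there are no eventualities to fulfil, and compactness lets us turn an invariant open set into an invariant formula.

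**Theorem 6.1.** $\mathsf{ITL}_\Box=\mathsf{ITL}^{\mathsf c}_\Box$.

*Proof.* Soundness follows from Theorem 3.1. For completeness, let $\Sigma$ be the set of subformulas of an underivable formula. Every coherent sequence of types extends uniquely to a fair word, so we ignore the component $g$.

Let $W$ be the set of prime theories of $\mathsf{ITL}_\Box$, ordered by inclusion and labelled by $t(x)=x\cap\Sigma$. In this proof, $\trianglelefteq$ refers to that labelling. The axioms for $\bigcirc$ make $Sx=\{\varphi:{\bigcirc}\varphi\in x\}$ a monotone map on $W$. Applying (Ind) to $\varphi\wedge{\bigcirc}\Box\varphi$ shows that this formula is equivalent to $\Box\varphi$. Hence $(t(x),t(Sx))$ is coherent.

A *pseudo-orbit* is a sequence $(x_i)$ with $Sx_i\trianglelefteq x_{i+1}$ for all $i$. Let $Y_x$ be the set of words $t(x_0)t(x_1)\cdots$ of pseudo-orbits with $x\trianglelefteq x_0$, and let $Y=\bigcup_xY_x$. Some prime theory omits the given formula, so it suffices to verify (W1) and (W2).

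*(W1).* Let $(x_i)$ be a pseudo-orbit. A defect of $t(x_0)$ has a witness $y_0\supseteq x_0$, by the prime extension lemma. Given $y_i\supseteq x_i$, we have $Sy_i\supseteq Sx_i$, so there is $y_{i+1}\supseteq x_{i+1}$ with $Sy_i\trianglelefteq y_{i+1}$. The word of $(y_i)$ lies in every neighbourhood of the word of $(x_i)$.

*(W2).* By Lemma 4.3(1), $W$ has finitely many equivalence classes. Draw an edge from the class of $x$ to the class of $Sx'$ whenever $x\trianglelefteq x'$. Then $Y_x$ is the set of label sequences of infinite paths from the class of $x$ in this finite graph. So there are finitely many sets $Y_x$, and each is compact in the product of the discrete topologies.

Let $\Box\varphi\in\Sigma$, and let $U\subseteq Y$ be open and invariant, with $\varphi\in\sigma_0$ for all $\sigma\in U$. Put $G=\{x:Y_x\subseteq U\}$. The set ${\uparrow_k}\sigma$ depends only on a finite prefix of $\sigma$. By compactness, there is therefore a single $k\ge1$ such that $Y\cap{\uparrow_k}\sigma\subseteq U$ for all $x\in G$ and $\sigma\in Y_x$. Define the finite disjunction

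$$\theta=\bigvee_{x\in G}\ \bigwedge_{i\le k}{\bigcirc}^i\bigwedge t(S^ix).$$

Every $x\in G$ contains $\theta$. Conversely, suppose that $y$ contains the disjunct for $x\in G$. For each $\tau\in Y_{S^ky}$, the word $t(y)\cdots t(S^{k-1}y)\tau$ belongs to $Y$. Its first $k+1$ letters are above those of the orbit of $x$, so it belongs to $U$. By invariance, $S^ky\in G$ and $\varphi\in S^iy$ for $i<k$.

A formula belonging to all prime theories is derivable. Hence $\theta\to{\bigcirc}^k\theta$ is derivable, as is $\theta\to{\bigcirc}^i\varphi$ for $i<k$. Put

$$\chi=\bigvee_{j=1}^k\Big({\bigcirc}^j\theta\wedge\bigwedge_{i<j}{\bigcirc}^i\varphi\Big).$$

We can derive $\theta\to\chi$ and $\chi\to\varphi$. We can also derive $\chi\to{\bigcirc}\chi$: a disjunct with $j>1$ gives the preceding disjunct at the next moment, and the first disjunct gives ${\bigcirc}\theta$. By (Ind) and (K), $\theta\to\Box\varphi$ is derivable. So every member of $G$ contains $\Box\varphi$.

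Finally, let $\sigma\in U$ come from the pseudo-orbit $(x_i)$, and choose $n$ with $Y\cap{\uparrow_n}\sigma\subseteq U$. For $\tau\in Y_{x_n}$, the word $\sigma_0\cdots\sigma_{n-1}\tau$ lies in this neighbourhood, so $\tau\in U$. Thus $x_n\in G$ and $\Box\varphi\in\sigma_n$. All letters of $\sigma$ contain $\varphi$, so coherence gives $\Box\varphi\in\sigma_0$. ∎

## 7 Open systems and the real line

In a model on an open system, write $\psi^n=S^{-n}[\![\psi]\!]$. Preimages under $S$ commute with interiors. Hence $\psi\mapsto\psi^n$ respects the Heyting operations, and

$$({\bigcirc}\psi)^n=\psi^{n+1},\qquad(\Diamond\psi)^n=\bigcup_{m\ge n}\psi^m,\qquad(\Box\psi)^n=({\circledast}\psi)^n=\Big(\bigcap_{m\ge n}\psi^m\Big)^\circ.$$

A *refutation* of $\varphi$ on a space $X$ is any family of open sets $\psi^n$, for subformulas $\psi$ of $\varphi$ and $n\in\mathbb N$, that satisfies these clauses and has $\varphi^0\neq X$.

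Every open countermodel gives a refutation on its space. Conversely, a refutation on $X$ gives a countermodel on the product system $X\times\mathbb N$ of BDFK. Here $\mathbb N$ is discrete, $S(x,n)=(x,n+1)$, and $[\![\psi]\!]=\bigcup_n\psi^n\times\{n\}$. This system is open, and it is a persistent poset if $X$ is a poset.

Call the countably many sets $\psi^n\setminus\chi^n$ and $X\setminus\bigcap_{m\ge n}\psi^m$ *critical*.

**Lemma 7.1.** *Fix a refutation of $\varphi$ on $X$. Let $f\colon X'\to X$ be continuous, with range not contained in $\varphi^0$. If $f^{-1}[\overline A]=\overline{f^{-1}[A]}$ for every critical $A$, then the sets $f^{-1}[\psi^n]$ form a refutation on $X'$.*

*Proof.* Each clause involving an interior says that a member of the family is the complement of the closure of a critical set. The other clauses are preserved by all preimages. ∎

There is no continuous open map from the line into the plane. However, we only need to preserve countably many closures, and a generic curve does this.

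**Lemma 7.2.** *Let $\mathcal A$ be a countable family of subsets of $\mathbb R^d$, and let $x\in\mathbb R^d$. There is a continuous $f\colon[0,1]\to\mathbb R^d$ with $f(1/2)=x$ and $f^{-1}[\overline A]=\overline{f^{-1}[A]}$ for all $A\in\mathcal A$.*

*Proof.* Enumerate the pairs $(A_k,I_k)$ consisting of a member of $\mathcal A$ and a nondegenerate closed rational subinterval of $[0,1]$. We construct decreasing closed sets of continuous functions

$$C_k=\{f:\|f-f_k\|_\infty\le\varepsilon_k,\ f=f_k\text{ on }F_k\},$$

with $F_k$ finite and $0<\varepsilon_{k+1}\le\varepsilon_k/2$. Start with $f_0\equiv x$, $F_0=\{1/2\}$ and $\varepsilon_0=1$.

If $f_k[I_k]$ misses $\overline{A_k}$, keep $f_k$ and $F_k$, and choose $\varepsilon_{k+1}$ smaller than the distance between these two sets.

Otherwise there are $r\in I_k\setminus F_k$ and $a\in A_k$ with $|f_k(r)-a|<\varepsilon_k/2$. Add to $f_k$ a bump of norm less than $\varepsilon_k/2$, vanishing on $F_k$, so that $f_{k+1}(r)=a$. Put $F_{k+1}=F_k\cup\{r\}$ and $\varepsilon_{k+1}=\varepsilon_k/2$.

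By completeness, there is $f\in\bigcap_kC_k$. Whenever $f[I_k]$ meets $\overline{A_k}$, it meets $A_k$. This gives $f^{-1}[\overline A]\subseteq\overline{f^{-1}[A]}$, and continuity gives the reverse inclusion. ∎

**Theorem 7.3.** *For every $d\ge1$, the open systems on $\mathbb R^d$, the homeomorphisms of $\mathbb R^d$, and a single unit translation of $\mathbb R^d$ all have the logic $\mathsf{ITL}^{\mathsf o\cap\mathbb R}_{\Diamond\Box\circledast}$.*

*Proof.* By Lemmas 7.1 and 7.2, a refutation on $\mathbb R^d$ yields one on $(0,1)\cong\mathbb R$. By Lemma 7.1 applied to a projection, a refutation on $\mathbb R$ yields one on $X=(0,1)\times\mathbb R^{d-1}$. The system $X\times\mathbb N$ is isomorphic to an invariant open subsystem of the unit translation of $\mathbb R^d$. Restriction to an invariant open subsystem preserves truth, by induction on formulas. So the translation falsifies the formula. ∎

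We turn to complexity. A *two-counter machine* has finitely many states, an initial state $q_0$, and finitely many transitions $(q,\mathit{op},q')$. Each operation is $\mathrm{inc}_j$, $\mathrm{dec}_j$ or $\mathrm{zero}_j$, for $j\in\{1,2\}$. A decrement requires counter $j$ to be positive, and a zero test requires it to be zero. Computations start in $q_0$ with both counters zero. An infinite computation is *recurring* if it visits $q_0$ infinitely often. Whether a nondeterministic machine has a recurring computation is a $\Sigma^1_1$-hard problem (Alur and Henzinger 1994).

We represent counter $j$ by two pairs of variables. The pair $(a_j,b_j)$ climbs one rung of the Rieger–Nishimura ladder at each increment, and $(c_j,d_j)$ climbs one rung at each decrement. The counter is zero when the pairs agree. We also use a variable $s_q$ for each state, and an error variable $e$. Put

$$
\begin{aligned}
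\mathrm{Step}(u,v)&=({\bigcirc}u\leftrightarrow u\vee v)\wedge({\bigcirc}v\leftrightarrow(v\to u)),\\
\mathrm{Keep}(u,v)&=({\bigcirc}u\leftrightarrow u)\wedge({\bigcirc}v\leftrightarrow v).
\end{aligned}
$$

For a transition $\delta=(q,\mathit{op},q')$, let $R_\delta$ be the conjunction of $s_q\wedge{\bigcirc}s_{q'}$ with the following:

- $\mathrm{Step}(a_j,b_j)$, if $\mathit{op}=\mathrm{inc}_j$;
- $\mathrm{Step}(c_j,d_j)\wedge((a_j\to c_j)\to e)$, if $\mathit{op}=\mathrm{dec}_j$;
- $a_j\to c_j$, if $\mathit{op}=\mathrm{zero}_j$;
- $\mathrm{Keep}$ for each of the four pairs that does not receive a $\mathrm{Step}$.

Writing $s$ for $s_{q_0}$, define

$$
\begin{aligned}
I&=s\wedge\bigwedge_j\big((a_j\leftrightarrow c_j)\wedge(b_j\leftrightarrow d_j)\big),\\
R&=(e\leftrightarrow{\bigcirc}e)\wedge\bigwedge_{q\ne q'}\neg(s_q\wedge s_{q'})\wedge\bigwedge_j\big((d_j\to c_j)\to e\big)\wedge\bigvee_\delta R_\delta,\\
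\Phi_\Box&=\Big(I\wedge\Box R\wedge\Box\big(\Box(s\to e)\to e\big)\Big)\to e,\\
\Phi_\Diamond&=\Big(I\wedge\big(\Diamond((R\wedge\Diamond s)\to e)\to e\big)\Big)\to e.
\end{aligned}
$$

In a model on an open system, an open set $V$ *certifies* $\delta_0\cdots\delta_{n-1}$ if $V\not\subseteq e^0$, $V\subseteq I^0$, and $V\subseteq(R\wedge R_{\delta_i})^i$ for all $i<n$. In that case $V\cap e^i=V\cap e^0$ for all $i\le n$.

**Lemma 7.4.** *Every certified sequence is a computation.*

*Proof.* Intersect all truth sets with $V$, and work in the Heyting algebra of open subsets of $V$. Then $e^i\ne V$ for $i\le n$. Since $V\ne\varnothing$ and the state variables exclude each other, $\delta_0$ starts in $q_0$ and consecutive transitions have matching states.

Fix $j$. Let $(A_0,B_0)=(a_j^0,b_j^0)$, and put

$$A_{k+1}=A_k\cup B_k,\qquad B_{k+1}=B_k\to A_k.\tag{4}$$

Suppose that $i<n$ and that $\delta_0\cdots\delta_{i-1}$ is a computation with $k$ increments and $l\le k$ decrements of counter $j$. The Step and Keep formulas give

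$$(a_j^i,b_j^i)=(A_k,B_k),\qquad(c_j^i,d_j^i)=(A_l,B_l).$$

If $\delta_i$ decrements counter $j$ and $k=l$, then $(a_j\to c_j)^i=V$, so $e^i=V$.

If $\delta_i$ tests counter $j$ for zero and $k>l$, then $B_l\subseteq A_{l+1}\subseteq A_k\subseteq A_l$. Hence $(d_j\to c_j)^i=V$, and again $e^i=V$.

Both cases are impossible, so $\delta_i$ is enabled. ∎

**Lemma 7.5.** *If the machine has a recurring computation, then $\Phi_\Box$ and $\Phi_\Diamond$ fail on a persistent poset. If either formula fails on an open system, then the machine has a recurring computation.*

*Proof.* Let $L=\mathbb N\cup\{r\}$, where $r$ is least and, on $\mathbb N$, $k\prec m$ iff $m\le k-2$. Consider the up-sets

$$A_k=\{m\in\mathbb N:m<k\},\qquad B_k=\{k\}\cup\{m\in\mathbb N:m\le k-2\}.$$

They satisfy (4). For the second equation, note that $B_k\setminus A_k=\{k\}$, and that the points not below $k$ are exactly those of $B_{k+1}$.

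Given a recurring computation, define a model on $L\times\mathbb N$ as follows. Put $e^n=\mathbb N$. Let $s_q^n$ be $L$ if the state at time $n$ is $q$, and empty otherwise. Put $(a_j^n,b_j^n)=(A_k,B_k)$ and $(c_j^n,d_j^n)=(A_l,B_l)$, where $k$ and $l$ count the earlier increments and decrements of counter $j$.

The root belongs neither to $B_l\to A_l$ nor, when $k>l$, to $A_k\to A_l$. Therefore $R$ holds everywhere, and $I^0=L$. By recurrence, $\Diamond s$ holds everywhere and $\Box(s\to e)$ fails at each $(r,n)$. Also $[\![\Diamond e]\!]=[\![e]\!]$. So both antecedents hold at $(r,0)$, where $e$ fails.

For the converse, let $V_0$ be the truth set of the antecedent of the falsified formula. It certifies the empty sequence.

*The case of $\Phi_\Box$.* Here $V_0\subseteq R^i\cap(\Box(s\to e)\to e)^i$ for all $i$. Suppose that $V\subseteq V_0$ certifies $\delta_0\cdots\delta_{n-1}$. Then $V\not\subseteq e^n$, so $V\not\subseteq(\Box(s\to e))^n$. Since $V$ is open, there are $m\ge n$ and $y\in(V\cap s^m)\setminus e^m$. As $y\in R^i$ for all $i$, we have $y\notin e^0$.

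For $n\le i\le m$, choose $\delta_i$ with $y\in(R_{\delta_i})^i$. The intersection of $V$ with these sets certifies $\delta_0\cdots\delta_m$, and $\delta_m$ starts in $q_0$. Iterating this step and applying Lemma 7.4 gives a recurring computation.

*The case of $\Phi_\Diamond$.* Suppose that $V_n\subseteq V_0$ certifies $\delta_0\cdots\delta_{n-1}$, and pick $x\in V_n\setminus e^0$. By the antecedent, $x\notin((R\wedge\Diamond s)\to e)^n$. Thus $V_n$ contains a point $y\in(R\wedge\Diamond s)^n\setminus e^n$, and $y\notin e^0$.

Choose $\delta_n$ and $m\ge n$ with $y\in(R_{\delta_n})^n\cap s^m$. Then

$$V_{n+1}=V_n\cap(R\wedge R_{\delta_n})^n\cap s^m$$

certifies $\delta_0\cdots\delta_n$. By Lemma 7.4, this recursion produces an infinite computation. For the $m$ chosen at stage $n$, the nonempty set $V_{m+1}$ lies in $s^m\cap(R\wedge R_{\delta_m})^m$, so $\delta_m$ starts in $q_0$. The computation is therefore recurring. ∎

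**Theorem 7.6.** *Every subset of $\mathsf{ITL}^{\mathsf p}_{\Diamond\Box\circledast}$ that contains $\mathsf{ITL}^{\mathsf o}_\Diamond$ or $\mathsf{ITL}^{\mathsf o}_\Box$ is $\Pi^1_1$-hard. For every nonempty $\Theta$, the logics $\mathsf{ITL}^{\mathsf o}_\Theta$, $\mathsf{ITL}^{\mathsf o\cap\mathbb R}_\Theta$ and $\mathsf{ITL}^{\mathsf p}_\Theta$ are $\Pi^1_1$-complete.*

*Proof.* The first assertion follows from Lemma 7.5. By Theorem 3.1(1) and (4), it gives hardness for the three named logics. It remains to show that the existence of a refutation is $\Sigma^1_1$ in each case.

*Posets.* Start from a point outside $\varphi^0$. For each point already chosen and each critical set, add a point of that set above it, if there is one. Iterating gives a countable subposet to which Lemma 7.1 applies. The clauses for a refutation on a countable poset are arithmetical.

*Arbitrary spaces.* Pass to the topology generated by the sets $\psi^n$. The clauses remain true, since the interiors they mention are still open. This topology has a countable base. Choose a point outside $\varphi^0$, and a point in each nonempty intersection of a basic set with a critical set. Lemma 7.1 applies to the resulting countable subspace. For a countable set with the subbase $(\psi^n)$, the clauses are again arithmetical.

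*The real line.* Code each $\psi^n$ as a union of rational intervals. By the Heine–Borel theorem, inclusion between open sets so coded is arithmetical. So is each clause: an interior is the union of the rational intervals that satisfy the appropriate inclusions. ∎

## 8 Independence

It remains to treat the four calculi without FS. We use Heyting algebras with operations $\bigcirc,\Diamond,\Box$ such that ${\bigcirc}1=\Box1=1$. If all axioms of a calculus take the value $1$ in such an algebra, then so do its theorems.

**Lemma 8.1.** *Let $\bigcirc$ be a bounded lattice endomorphism of a Heyting algebra. Suppose that $a\le{\bigcirc}a$ only for $a\in\{0,1\}$. Suppose also that for each $a$ there is a least $b\ge a$ with ${\bigcirc}b\le b$, and call it $\Diamond a$. Put $\Box1=1$ and $\Box a=0$ for $a\ne1$. Then the algebra validates $\mathsf{ITL}_{\Diamond\Box}$.*

*Proof.* The antecedent of an instance of (K) or (Ind) is $0$ unless the implication under the box is $1$. In that case, (K) holds because $\Box$ and $\Diamond$ are monotone, and (Ind) holds by the two hypotheses. The other axioms are immediate. ∎

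**Proposition 8.2.** *The formula*

$$p\wedge\Box(p\to{\bigcirc}p\vee q)\wedge\Box({\bigcirc}q\to q)\to\Box p\vee q$$

*is valid on expanding posets but is not derivable in $\mathsf{CDTL}_{\Diamond\Box}$.*

*Proof.* Suppose that the antecedent holds at $x$ and $q$ does not. Then $q$ fails along the orbit of $x$, so $p$ holds along it. By Theorem 3.1(1), $\Box p$ holds at $x$.

For underivability, take the open sets of the one-point compactification $\mathbb N\cup\{\infty\}$, and adjoin a new top element $1$. Put ${\bigcirc}1=1$ and ${\bigcirc}A=\{n+1:n\in A\}$, where $\infty+1=\infty$. A nonempty open set $A$ has a least natural number, which is not in ${\bigcirc}A$. So Lemma 8.1 applies, with $\Diamond A=\bigcup_n{\bigcirc}^nA$.

The algebra validates CD, because $a\vee b=1$ only if $a=1$ or $b=1$. For $p=\mathbb N\cup\{\infty\}$ and $q=\mathbb N$, the formula has the value $p\to q$, which is not $1$. ∎

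The next formula will handle the other three calculi at once:

$$\mathrm{CD}^*=\Box\Diamond\neg\Diamond q\wedge\Box(p\vee q)\to\Box p\vee\Diamond q.$$

**Lemma 8.3.** *The formula $\mathrm{CD}^*$ is valid on all dynamical systems, under either reading of 'henceforth'.*

*Proof.* Let $O$ be the truth set of the antecedent, let $G=O\setminus[\![\Diamond q]\!]$, and take $x\in G$. The orbit of $x$ lies in $[\![p]\!]$, and some $S^Nx$ satisfies $\neg\Diamond q$. Consider the neighbourhood

$$V=O\cap S^{-N}[\![\neg\Diamond q]\!]\cap\bigcap_{i<N}S^{-i}[\![p]\!]$$

of $x$. Every orbit starting in $V$ stays in $[\![p]\!]$, which settles the reading $\circledast$. Under the reading $\Box$, the sets $O$ and $G$ are invariant and $S^N[V]\subseteq G$, so Lemma 3.2 applies. ∎

We will twice use the following observation.

(†) An expanding poset validates CEM if every non-maximal point $w$ has some $v\succcurlyeq w$ with $Sv$ maximal.

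Indeed, ${\bigcirc}\neg\neg p$ at such a $w$ forces $p$ at $Sv$, so $\neg{\bigcirc}p$ fails at $w$. At maximal points, excluded middle holds.

**Proposition 8.4.** *The formula $\mathrm{CD}^*$ is not derivable in $\mathsf{RTL}_{\Diamond\Box}$.*

*Proof.* Let $W=C\sqcup D$, where

$$C=\{c_n:n\in\mathbb Z\},\qquad D=\{u\}\cup\{u_n:n<0\}\cup\{v_n:n\in\mathbb Z\}.$$

The strict order relations are $c_n\prec u_n$ for $n<0$, $c_n\prec u$ for $n>0$, and $v_n\prec u$ for all $n$. The map $S$ fixes $u$, sends $u_{-1}$ to $c_0$, and otherwise increases the index by one. This is an expanding poset, and it satisfies the hypothesis of (†).

Let $\mathcal B$ consist of the sets that differ from one of $\varnothing,C,D,W$ by a finite set not containing $u$. It is a Boolean algebra closed under $S^{-1}$. It is also closed under interior. For if $E\in\mathcal B$ contains $u$, then $E^\circ$ is obtained by deleting finitely many $c_n$; and if $E$ omits $u$, then $E^\circ$ is finite.

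Thus the up-sets in $\mathcal B$ form a Heyting subalgebra $H$ of the algebra of all up-sets, closed under ${\bigcirc}=S^{-1}$. In particular, $H$ validates CEM. We check the hypotheses of Lemma 8.1.

Suppose that $\varnothing\ne A\in H$ and $A\subseteq S^{-1}A$. Moving forwards and upwards from any point, we reach $u$. So $A$ contains $u$, and hence almost all of $D$. By invariance, it contains all of $D$ and all $c_n$ with $n\ge0$. It therefore contains almost all of $C$, and by invariance all of $C$. So $A=W$.

Suppose instead that $\varnothing\ne A\in H$ and $S^{-1}A\subseteq A$. If $A$ meets $C$, then it contains infinitely many $c_n$, hence almost all, hence all. It then contains $u$, all $u_n$, and almost all $v_n$, hence all $v_n$. So $A=W$. If $A$ misses $C$, it contains $u$ or infinitely many points of $D$, and so is cofinite in $D$. It must then be one of the sets

$$D_k=\{u\}\cup\{v_n:n\in\mathbb Z\}\cup\{u_n:n\le k\}\qquad(k<0).$$

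Each $D_k$ belongs to $H$ and is closed under preimages. It follows that $\Diamond$ exists. We have $\Diamond\varnothing=\varnothing$, and $\Diamond A=W$ if $A$ meets $C$. Any other $A\in H$ contains some $u_n$, and $\Diamond A=D_k$ for the largest such index $k$.

Next we check CD⁻. Suppose that $A\cup\neg A=W$, so that $A$ is also a down-set. If $A=\varnothing$, then $\Box\neg A=W$. Otherwise $A$ contains a maximal point. Every maximal point is above or equal to a point of $C$, so $A$ meets $C$ and $\Diamond A=W$.

Thus $H$ validates $\mathsf{RTL}_{\Diamond\Box}$. Take $p=W\setminus\{v_0\}$ and $q=D$. Then $\Diamond q=D$ and $\neg\Diamond q=\{c_0\}$, so $\Diamond\neg\Diamond q=W=p\vee q$. Since $\Box p=\varnothing$, the value of $\mathrm{CD}^*$ is $D\ne W$. ∎

On the real line, incompleteness already occurs with $\bigcirc$ alone. Nogin and Nogin (2008) found a similar phenomenon in the classical setting.

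**Proposition 8.5.** *The formula obtained from CEM by replacing each $\bigcirc$ by ${\bigcirc}{\bigcirc}$ is valid on $\mathbb R$ but is not derivable in $\mathsf{RTL}_{\Diamond\Box}$.*

*Proof.* For validity on $(\mathbb R,S)$, apply CEM to $(\mathbb R,S^2)$.

Consider the poset with three components given by $x_0\prec x_1$, by $y_0\prec y_1$ and $y_0\prec y_2$, and by $z_0\prec z_1\prec z_2$. Put $Sx_i=y_i$ and $Sy_i=Sz_i=z_i$. By (†) and Theorem 3.1, this system validates $\mathsf{RTL}_{\Diamond\Box}$. With $[\![p]\!]=\{z_2\}$ and $[\![q]\!]=\{z_1,z_2\}$, the formula fails at $x_0$. ∎

BDFK conjectured that an algebraic argument would separate (WH) from (Fix) in the presence of CD and the Fischer Servi axioms. A chain suffices.

**Proposition 8.6.** *If (Fix) is replaced by (WH) in $\mathsf{CDTL}^+_{\Diamond\Box}$, then (Fix) is not derivable. This remains so after adding the scheme $(\Diamond\varphi\to\Box\psi)\to\Box(\varphi\to\psi)$.*

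*Proof.* Take the chain

$$0<\dots<b_{-1}<b_0<b_1<\dots<a_{-1}<a_0<a_1<\dots<1.$$

Let $\bigcirc$ be the automorphism that lowers indices by one, and let $\Diamond$ be the identity. Put $\Box1=1$, $\Box a_n=b_0$ and $\Box b_n=\Box0=0$.

The axioms for $\bigcirc$, including FS and CEM, hold because $\bigcirc$ is an automorphism. The operation $\Box$ is monotone on a chain, so it preserves binary meets and joins. Also $\Box x\le x$, ${\bigcirc}x\le x$ and $\Box{\bigcirc}x=\Box x$. These facts give (K), (WH), CD and the axioms for $\Diamond$.

For $x\notin\{0,1\}$ we have $\Box(x\to{\bigcirc}x)=\Box{\bigcirc}x=\Box x$, which gives (Ind) for $\Box$; the cases $x\in\{0,1\}$ are trivial. In the additional scheme, the consequent is $1$ if $x\le y$, and both sides equal $\Box y$ if $x>y$. However, $\Box a_0=b_0>b_{-1}={\bigcirc}\Box a_0$. ∎

We can now strengthen the two classification theorems of BDFK.

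**Theorem 8.7.** *Each calculus in Table 1 is strictly contained in the logic $\mathsf{ITL}^\Omega_{\Diamond\Box}$ of its class, and these fourteen logics are pairwise distinct. The same holds for the weak companions and the logics $\mathsf{ITL}^\Omega_{\Diamond\circledast}$. For $\Omega=\mathsf c$ the semantic logics are decidable, and for $\Omega\in\{\mathsf o,\mathsf o\cap\mathbb R,\mathsf p\}$ they are $\Pi^1_1$-complete.*

*Proof.* The last sentence is Theorems 5.7 and 7.6. Strictness follows from Lemma 8.3 and Proposition 8.4 in the first three rows, and from Proposition 8.2 in the fourth. In the last three rows it follows from Theorem 7.6, since the calculi are computably enumerable. These arguments cover the weak companions, which are contained in the strong calculi up to renaming. Finally, by Theorem 3.1(3), logics from different rows contain different sets of the four schemes. ∎

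**Theorem 8.8.** *The seven logics $\mathsf{ITL}^\Omega_\Box$ are pairwise distinct and are ordered as in Theorem 3.1(4). The same holds for the seven logics $\mathsf{ITL}^\Omega_\circledast$. Of the calculi $\mathsf{ITL}_\Box$, $\mathsf{RTL}_\Box$, $\mathsf{CDTL}_\Box$, $\mathsf{ITL}^+_\Box$ and $\mathsf{CDTL}^+_\Box$, exactly the first is complete for its class.*

*Proof.* The inclusions are inherited from the full language. Under either reading, a system validates CD iff it validates

$$\Box(p\vee q)\wedge\Box(q\vee{\bigcirc}r\to r)\to\Box p\vee r.$$

In one direction, the second conjunct together with $\Diamond q$ gives $r$, by backward induction along the orbit. In the other, substitute $\Diamond q$ for $r$. Putting $\neg q$ for $p$ gives the same equivalence for CD⁻. So all four schemes have $\Diamond$-free equivalents, and Theorem 3.1(3) gives the non-inclusions.

The last assertion follows from Theorem 6.1, Propositions 8.5 and 8.2, and Theorem 7.6. ∎

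## 9 Concluding Remarks and Future Perspectives

Over all continuous maps, the intuitionistic logic is decidable even with both forms of 'henceforth'. Over open maps, any one of the three infinitary tenses makes it $\Pi^1_1$-complete.

We have not axiomatized the decidable logic. The combined calculus suggested by BDFK joins $\mathsf{ITL}_{\Diamond\Box}$, its weak companion and $\Box p\to{\circledast}p$. It does not derive $\mathrm{CD}^*$, since renaming $\circledast$ as $\Box$ turns its theorems into theorems of $\mathsf{ITL}_{\Diamond\Box}$.

**Question 1.** Can $\mathsf{ITL}^{\mathsf c}_{\Diamond\Box}$ or $\mathsf{ITL}^{\mathsf c}_{\Diamond\Box\circledast}$ be axiomatized by finitely many schemes?

Our termination argument uses Kruskal's theorem and gives no useful bound on the running time.

**Question 2.** Is $\mathsf{ITL}^{\mathsf c}_{\Diamond\Box\circledast}$ decidable in primitive recursive time?

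Finally, the reduction in Section 7 depends on openness, while the models in Section 5 need not be Euclidean.

**Question 3.** Are $\mathsf{ITL}^{\mathbb R}_{\Diamond\Box}$ and $\mathsf{ITL}^{\mathbb R^2}_{\Diamond\Box}$ decidable?
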